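\documentclass[10pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the characterization of edge-chromatic 3-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph of maximum degree $3$ is \emph{$3$-critical} if it is not
$3$-edge-colorable but all of its proper subgraphs are. It is
\emph{nontrivial} if none of its subgraphs is $3$-overfull. Chen and Shan
proved that every nontrivial $3$-critical graph arises from smaller
$3$-critical graphs by a vertex-blowup, a Haj\'os-join, or a Meredith-type
extension, or else from a snark by removing a matching and at most one
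vertex. We give a short, self-contained proof of their theorem. The snark
is built one edge at a time, and a counting inequality for three edge-cuts
shows that a suitable edge is always available. This replaces the smoothing
process, the laminar family of cuts, and the pairing argument on trees used
in the original proof.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The \emph{chromatic index} $\chi'(G)$ of a graph $G$ is the smallest number
of colors with which its edges can be colored so that no two edges with a
common end look alike. By Vizing's theorem~\cite{Vizing1964}, it equals
either the maximum degree $\Delta(G)$ or $\Delta(G)+1$, and $G$ is of
\emph{class~$1$} or \emph{class~$2$} accordingly. A connected graph $G$ with
$\Delta(G)=3$ is \emph{$3$-critical} if $\chi'(G)=4$ and $\chi'(G-e)=3$ for
all $e\in E(G)$. One obvious obstruction to using three colors is a
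\emph{$3$-overfull} subgraph, that is, a subgraph $H$ with
$|E(H)|>3\lfloor |V(H)|/2\rfloor$. We call a $3$-critical graph
\emph{trivial} or \emph{nontrivial} according to whether or not it has such
a subgraph.

Chen and Shan~\cite{ChenShan} recently described the nontrivial $3$-critical
graphs in terms of snarks and the three operations below. The purpose of
this note is to give a short proof of their result.

\textbf{Vertex-blowup.}
Delete a vertex $y$ from a subcubic graph, add a new triangle, and join the
former neighbors of $y$ to distinct vertices of the triangle, one edge for
each neighbor. The vertex $y$ need not have degree $3$.

\textbf{Haj\'os-join.}
Take disjoint graphs $G_1$ and $G_2$ with edges $u_iv_i\in E(G_i)$. Delete
these two edges, identify $u_1$ with $u_2$, and join $v_1$ to $v_2$.

\textbf{Meredith-type extension.}
Let $H$ be a connected graph of maximum degree $3$ in which three vertices
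have degree $2$ and the rest have degree $3$. To extend a subcubic graph
\emph{through $H$}, replace a vertex $y$ of degree $3$ by a copy of $H$, and
match the three former neighbors of $y$ to the three degree-$2$ vertices of
$H$.

As in~\cite{ChenShan}, a \emph{snark} is a triangle-free cubic graph of
class~$2$ that is \emph{cyclically $4$-edge-connected}: deleting at most
three edges never leaves two components that both contain cycles.

\begin{thm}[Chen and Shan~\cite{ChenShan}]\label{thm:main}
Every nontrivial $3$-critical graph $G$ of order $n$ satisfies at least one
of the following.
\begin{enumerate}[(a)]
\item $G$ is a vertex-blowup of a nontrivial $3$-critical graph of order
$n-2$.
\item $G$ is a Haj\'os-join of two $3$-critical graphs of order less than
$n$, not both trivial.
\item $G$ is a Meredith-type extension, through a class~$1$ graph, of a
nontrivial $3$-critical graph of order less than $n$.
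\item $n$ is odd, and $G=(K-x)-M$ for a snark $K$ of order $n+1$, a vertex
$x$ of $K$, and a possibly empty matching $M$ of $K-x$.
\item $n$ is even, and $G=K-M$ for a snark $K$ of order $n$ and a nonempty
matching $M$ of $K$.
\end{enumerate}
\end{thm}

The smallest nontrivial $3$-critical graph is the Petersen graph with one
vertex removed, as shown by Jakobsen~\cite{Jakobsen1974}. Examples of even
order were first found by Goldberg~\cite{Goldberg}. Chen and Shan arrived at
Theorem~\ref{thm:main} by studying a census of the nontrivial $3$-critical
graphs on at most $24$ vertices. Theirs is the only earlier proof known to
us.

That proof has two parts, and we keep this division. The first part shows
that certain small edge-cuts lead to (a), (b), or~(c). It relies on a
contraction lemma of Gr\"unewald and Steffen~\cite{GruenewaldSteffen} and on
the decomposition of critical graphs along $2$-edge-cuts due to
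Jakobsen~\cite{Jakobsen1973} (see also~\cite[Theorem~12.4]{FioriniWilson}).
We claim no novelty for these reductions. We prove the cases that we need
directly, from one elementary lemma on contraction.

The second part, which completes the remaining graphs to snarks, is the main
difficulty. In~\cite[Section~3.1]{ChenShan}, vertices of degree $2$ are
smoothed until the cyclic $3$-edge-cuts no longer cross. The cuts are then
encoded by a tree, a pairing lemma for marked trees is proved, and the
smoothed vertices are restored in four cases according to parity. We need
none of these steps. We join two vertices of degree $2$ at a time,
maintaining the property that each $3$-edge-cut with at least two vertices
on each side has a vertex of degree $2$ on each side. The only point to
check is that a suitable pair exists, and this is Lemma~\ref{lem:pair}.

The idea comes from the splitting-off method of
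Lov\'asz~\cite[Exercise~6.53]{Lovasz}, as used by Frank~\cite{Frank} for
edge-connectivity augmentation. In particular,
inequality~\eqref{eq:three-cuts} below is the classical three-set inequality
for cuts from that subject; see~\cite[\S6]{Lovasz}. Lov\'asz's theorem does
not itself give what we need, since a cubic graph is never
$4$-edge-connected, and we do not use it. Related completion results for one
side of a cyclic $4$-edge-cut appear in~\cite[Lemma~22]{EKK}
and~\cite[Theorem~3.3]{GMS}. Apart from Vizing's theorem, which underlies
the term ``class~$2$'', everything that we use is proved below.

\paragraph{Organization.}
Section~\ref{S:operations} contains the basic facts on $3$-critical graphs
and the reductions that give (a)--(c). In Section~\ref{S:main} we state the
completion lemma, Lemma~\ref{lem:completion}, and deduce
Theorem~\ref{thm:main}. The lemma is proved in
Subsection~\ref{SS:completion}.

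\paragraph{Conventions and notation.}
Graphs are finite and simple. A \emph{coloring} of a graph always means a
proper edge coloring with colors from $\{1,2,3\}$. A vertex \emph{misses} a
color if no edge at that vertex has it.

\section{Preliminaries and reductions by the three operations}\label{S:operations}

\subsection{Preliminaries}

For a graph $G$ and a set $X\subseteq V(G)$, put
$\overline X=V(G)\setminus X$. Let $\delta_G(X)$ be the set of edges between
$X$ and $\overline X$, and let $d_G(X)=|\delta_G(X)|$. The subscript is
dropped when the graph is $G$. We call $X$ \emph{essential} if $|X|\ge2$ and
$|\overline X|\ge 2$, and \emph{tight} if it is essential and $d(X)=3$. Both
properties pass from $X$ to $\overline X$. Let $T(G)$ be the set of
degree-$2$ vertices of $G$, and let $t(G)=|T(G)|$.

A connected subcubic graph $G$ is $3$-critical exactly when $G$ has no
coloring and $G-e$ has one for every edge $e$. This is because graphs of
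maximum degree at most $2$ have colorings, and deleting an edge lowers the
chromatic index by at most one.

Now let $G$ be $3$-critical and $\emptyset\ne X\subsetneq V(G)$. A
\emph{coloring of $X$} gives a color from $\{1,2,3\}$ to each edge with at
least one end in $X$, so that edges meeting at a vertex of $X$ get distinct
colors. The proper subgraph $G[X]$ has a coloring, and this extends to a
coloring of $X$ because each edge of $\delta(X)$ is constrained at one end
only. No coloring of $X$ agrees on $\delta(X)$ with a coloring of
$\overline X$, since together they would color $G$. We call $X$
\emph{rainbow} if every coloring of $X$ gives distinct colors to the edges
of $\delta(X)$. Since colors can be permuted,
\begin{equation}\label{eq:rainbow}
\text{if $X$ is rainbow, then no coloring of $\overline X$ gives distinct
colors to the edges of $\delta(X)$.}
\end{equation}

The following facts are well known. Part~(2) is a case of Vizing's Adjacency
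Lemma~\cite{Vizing1965}, and part~(4) is the usual parity argument.

\begin{lem}\label{lem:basic}
Every $3$-critical graph $G$ has the following properties.
\begin{enumerate}[(1)]
\item $d(X)\ge2$ whenever $\emptyset\ne X\subsetneq V(G)$. In particular,
all degrees are $2$ or $3$.
\item Distinct vertices of $T(G)$ are at distance at least $3$.
\item $t(G)\equiv|V(G)|\pmod 2$, and $G$ is trivial if and only if $t(G)=1$.
\item If $d(X)=3$ and $X\cap T(G)=\emptyset$, then $|X|$ is odd and $X$ is
rainbow.
\item $t(G)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), if $d(X)\le1$, then colorings of $X$ and $\overline X$ can be made
to agree on $\delta(X)$ by permuting colors, which is impossible.

For (2), let $v\in T(G)$, let $x$ be a neighbor of $v$, and color $G-vx$. No
color is missed by both $v$ and $x$. As $v$ misses two colors, $x$ has
degree $3$ in $G$, and we may assume that $x$ misses $1$ and that $v$ misses
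$2$ and $3$. For $j\in\{2,3\}$, let $P_j$ be the maximal path from $x$ with
edges colored $j$ and $1$. It ends at $v$, as otherwise exchanging its two
colors would make both $x$ and $v$ miss $j$. Suppose that $x$ has a second
neighbor $w\in T(G)$, with $xw$ colored $2$, say. Since $P_2$ does not end
at $w$, the other edge at $w$ has color $1$. So $w$ misses $3$ and is not on
$P_3$. Exchange the colors on $P_3$, recolor $xw$ with $3$, and give $vx$
the color $2$. This colors $G$, a contradiction.

For (3), put $n=|V(G)|$. By (1) we have $2|E(G)|=3n-t(G)$, which gives the
congruence. Proper subgraphs of $G$ have colorings and so are not
$3$-overfull. Hence $G$ is trivial if and only if
$3n-t(G)>6\lfloor n/2\rfloor$, that is, $n$ is odd and $t(G)<3$. By the
congruence, this is equivalent to $t(G)=1$.

For (4), we have $3|X|=2|E(G[X])|+3$, so $|X|$ is odd. In a coloring of $X$,
every color appears once at every vertex of $X$, and hence an odd number of
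times on $\delta(X)$. So each color appears exactly once on $\delta(X)$.

For (5), if $t(G)=0$, then $X=V(G)\setminus\{v\}$ is rainbow for any vertex
$v$ by (4). A coloring of $X$ is then a coloring of $G$, a contradiction.
\end{proof}

\subsection{Reductions by the three operations}

If $\delta(X)$ is a matching, we write $G/X$ for the simple graph in which
$X$ is replaced by one new vertex incident with the edges of $\delta(X)$.
The next lemma is a variant of the contraction lemma
of~\cite{GruenewaldSteffen}.

\begin{lem}\label{lem:contract}
Let $G$ be $3$-critical, and let $X$ be a rainbow set such that $\delta(X)$
is a matching. Then $G/X$ is $3$-critical.
\end{lem}

\begin{proof}
The graph $G/X$ is connected, and it is subcubic because a rainbow set has
$d(X)\le3$. It has no coloring by~\eqref{eq:rainbow}. Let $e$ be an edge of
$G/X$, and take a coloring of $G-e$. This yields a coloring of $X$, where if
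$e\in\delta(X)$ we give $e$ a color missed by its end in $X$. As $X$ is
rainbow, the edges of $\delta(X)\setminus\{e\}$ have distinct colors. Hence
the coloring of $G-e$ induces a coloring of $(G/X)-e$.
\end{proof}

\begin{lem}\label{lem:two-cut}
Let $G$ be a nontrivial $3$-critical graph with an essential set $X$ such
that $d(X)=2$. Then $G$ satisfies (a) or (b) of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
One of $X$ and $\overline X$ is rainbow. Otherwise each would have a
coloring with a single color on $\delta(X)$, and these could be made to
agree. So we may choose a smallest rainbow essential set $B$ with $d(B)=2$.
If the two edges of $\delta(B)$ had a common end, then moving that end to
the other side would contradict Lemma~\ref{lem:basic}(1). Thus
$\delta(B)=\{a_1b_1,a_2b_2\}$ is a matching, where $b_1,b_2\in B$. By
Lemma~\ref{lem:contract}, the graph $G_1=G/B$ is $3$-critical. Its new
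vertex $y$ has degree $2$.

Suppose first that $b_1b_2\notin E(G)$, and let $G_2=G[B]+b_1b_2$. This
graph is subcubic, and it is connected because each component of $G[B]$
contains $b_1$ or $b_2$. It has no coloring, since copying the color of
$b_1b_2$ to both edges of $\delta(B)$ would show that $B$ is not rainbow.
The graph $G_2-b_1b_2=G[B]$ has a coloring. For $e\in E(G[B])$, a coloring
of $G-e$ gives $a_1b_1$ and $a_2b_2$ the same color by~\eqref{eq:rainbow},
and using this color on $b_1b_2$ colors $G_2-e$. Hence $G_2$ is
$3$-critical. Both $G_1$ and $G_2$ are smaller than $G$, and $G$ is their
Haj\'os-join with $u_1=y$, $v_1=a_2$, $u_2=b_1$, and $v_2=b_2$. Finally,
$t(G_1)+t(G_2)=t(G)+1\ne2$, so they are not both trivial by
Lemma~\ref{lem:basic}(3). Thus (b) holds.

Suppose now that $b_1b_2\in E(G)$, and let $B'=B\setminus\{b_1,b_2\}$. By
Lemma~\ref{lem:basic}(2), one of $b_1,b_2$ has degree $3$, so
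$B'\ne\emptyset$. By Lemma~\ref{lem:basic}(1), $\delta(B')$ consists of one
edge at $b_1$ and one edge at $b_2$. A coloring of $B'$ that gave both of
these edges the color $1$ would extend to $B$ by coloring $b_1b_2$ with $2$
and both edges of $\delta(B)$ with $3$. Hence $B'$ is rainbow, and the
choice of $B$ forces $|B'|=1$. So $G[B]$ is a triangle with exactly one
vertex in $T(G)$, and $G$ is the vertex-blowup of $G_1$ at $y$. Since
$t(G_1)=t(G)$, the graph $G_1$ is nontrivial, and (a) holds.
\end{proof}

\begin{lem}\label{lem:three-cut}
Let $G$ be a nontrivial $3$-critical graph in which $d(Y)\ge3$ for every
essential set $Y$. If some tight set $X$ is disjoint from $T(G)$, then $G$
satisfies (a) or (c) of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(4), $X$ is rainbow and $|X|$ is odd, so $|X|\ge3$.
Also $|\overline X|\ge3$. Otherwise $|V(G)|$ would be odd and $t(G)\le2$,
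and $G$ would be trivial by Lemma~\ref{lem:basic}(3). If two edges of
$\delta(X)$ had a common end, then moving that end to the other side would
give an essential set $Y$ with $d(Y)\le2$. So $\delta(X)$ is a matching. By
Lemma~\ref{lem:contract}, $G/X$ is $3$-critical, and it is nontrivial
because $t(G/X)=t(G)$.

Let $H=G[X]$. Each component of $H$ meets at least two of the three edges of
$\delta(X)$ by Lemma~\ref{lem:basic}(1), so $H$ is connected. Three vertices
of $H$ have degree $2$, and any others have degree $3$. If $|X|=3$, then $H$
is a triangle and (a) holds. Otherwise $\Delta(H)=3$, and $H$ is of
class~$1$ because it is a proper subgraph of $G$. Then $G$ is a
Meredith-type extension of $G/X$ through $H$, and (c) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:main}

Call a graph $G$ \emph{admissible} if all its degrees are $2$ or $3$ and
\begin{enumerate}[({A}1)]
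\item distinct vertices of $T(G)$ are at distance at least $3$;
\item $d(X)\ge3$ for every essential set $X$;
\item every tight set contains a vertex of $T(G)$.
\end{enumerate}
The following lemma takes the place of~\cite[Lemma~3.1]{ChenShan}. It makes
no reference to colorings, which allows us to prove it by induction in
Subsection~\ref{SS:completion}.

\begin{lem}\label{lem:completion}
Let $G$ be an admissible graph with $t(G)\ge2$. Then there is a cubic graph
$K$ such that $d_K(X)\ge4$ for every essential set $X$ of $K$, and
\begin{enumerate}[(1)]
\item if $t(G)$ is even, then $G=K-M$ for a matching $M$ of $K$;
\item if $t(G)$ is odd, then $G=(K-x)-M$ for a vertex $x$ of $K$ and a
matching $M$ of $K-x$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that none of (a), (b), and (c) holds. Then $G$ is admissible: (A1) is
Lemma~\ref{lem:basic}(2), (A2) follows from Lemmas~\ref{lem:basic}(1)
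and~\ref{lem:two-cut}, and (A3) follows from Lemma~\ref{lem:three-cut}. By
Lemma~\ref{lem:basic}(3) and~(5), we have $t(G)\ge2$ and
$t(G)\equiv n\pmod2$. Let $K$ and $M$ be given by
Lemma~\ref{lem:completion}. If $n$ is even, then $M\ne\emptyset$ because $G$
is not cubic. So (d) or (e) holds once we show that $K$ is a snark.

The cubic graph $K$ contains $G$, so it is of class~$2$. If $X$ were the
vertex set of a triangle of $K$, then $d_K(X)=3$, so $X$ would not be
essential. This would force $K=K_4$, which is of class~$1$. Finally, let
$F\subseteq E(K)$ be such that two components of $K-F$ contain cycles. The
vertex set $X$ of one of them is essential and $\delta_K(X)\subseteq F$, so
$|F|\ge4$. Hence $K$ is a snark.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:completion}}\label{SS:completion}

Joining two vertices $a,b$ of degree $2$ can destroy (A3) only if they are
the only vertices of degree $2$ in some tight set. We first show that this
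cannot happen for all pairs.

\begin{lem}\label{lem:pair}
Let $G$ be an admissible graph with $t(G)\ge4$. Then there are distinct
$a,b\in T(G)$ such that no tight set $X$ satisfies $X\cap T(G)=\{a,b\}$.
\end{lem}

\begin{proof}
Write $T=T(G)$ and $n=|V(G)|$. We use two consequences of (A2). First, a
nonempty set $Y$ with $|Y|\le n-2$ has $d(Y)\ge3$, unless it consists of a
single vertex of $T$, in which case $d(Y)=2$. Second,
\begin{equation}\label{eq:own-side}
\text{if $X$ is tight and $v\in X\cap T$, then $v$ has a neighbor in $X$,}
\end{equation}
since otherwise $d(X\setminus\{v\})=1$.

Suppose that the lemma is false. Fix three vertices $p_1,p_2,p_3\in T$, and
for each $i$ choose a tight set $X_i$ with
$X_i\cap T=\{p_1,p_2,p_3\}\setminus\{p_i\}$. These sets divide $V(G)$ into
eight possibly empty \emph{cells}, indexed by the vertices $s$ of the cube
$\{0,1\}^3$:
\[
V_s=\{v\in V(G): \text{for each $i$, $v\in X_i$ if and only if $s_i=1$}\}.
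\]
Call $s$ and $V_s$ \emph{even} or \emph{odd} according to the parity of
$s_1+s_2+s_3$. The vertices $p_1,p_2,p_3$ lie in $V_{011},V_{101},V_{110}$,
respectively. The rest of $T$, which is nonempty, lies in $V_{000}$. So
every even cell meets $T$, and no odd cell does. We have
\begin{equation}\label{eq:three-cuts}
\max\Bigl\{\sum_{s\text{ even}}d(V_s),\ \sum_{s\text{ odd}}d(V_s)\Bigr\}
\le d(X_1)+d(X_2)+d(X_3)=9.
\end{equation}
Indeed, an edge between cells whose indices differ in $h\ge1$ coordinates is
counted $h$ times on the right. It is counted at most twice in either sum on
the left, and twice only if the two cells have the same parity, in which
case $h=2$.

Every cell lies in $X_1$ or in $\overline{X_1}$, and so has at most $n-2$
vertices. Since $2+2+3+3>9$, at least three even cells consist of a single
vertex of $T$. Since $3+3+3+3>9$, some odd cell is empty. This empty cell is
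adjacent in the cube to three even cells, at least two of which are
singletons, say $\{a\}$ and $\{b\}$ with $a,b\in T$. The empty cell and
these two singletons lie on a face of the cube, whose fourth cell $W$ is
odd:
\[
\begin{array}{c|c}
\emptyset & \{a\}\\ \hline
\{b\} & W
\end{array}
\]
The union of the cells on a face is one of the sets $X_i$ or
$\overline{X_i}$. Hence $X=W\cup\{a,b\}$ is tight.

By~\eqref{eq:own-side}, the vertex $a$ has a neighbor in $X$, and by (A1)
this neighbor lies in $W$. As $\{a\}$ and $W$ are different cells, one of
the tight sets $X_j,\overline{X_j}$ with $j\in\{1,2,3\}$ contains $a$ and is
disjoint from $W$. By~\eqref{eq:own-side} again, the other neighbor of $a$
is not in $W$. Thus $a$ has one neighbor in $W$ and one outside $X$, and the
same holds for $b$. It follows that $W\ne\emptyset$ and $d(W)=d(X)=3$. The
odd cell $W$ contains no vertex of $T$, so (A3) forces $|W|=1$. But then $a$
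and $b$ have a common neighbor, contrary to (A1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
We use induction on $t(G)$, and write $T=T(G)$. By (A1), adding an edge
between two vertices of $T$ keeps the graph simple.

\medskip
\noindent\textbf{Case 1: $t(G)=2$.}
Let $T=\{a,b\}$ and $K=G+ab$, and let $X$ be essential. By (A2), we have
$d_K(X)\ge4$ unless $X$ is tight in $G$. In that case both $X$ and
$\overline X$ meet $T$ by (A3), so $ab\in\delta_K(X)$ and $d_K(X)=4$.

\medskip
\noindent\textbf{Case 2: $t(G)=3$.}
Form $K$ by joining a new vertex $x$ to the three vertices of $T$. Let $X$
be essential in $K$. Passing to the complement if necessary, assume that
$x\notin X$. If $X$ is essential in $G$, then
$d_K(X)=d_G(X)+|X\cap T|\ge4$ by (A2) and (A3). Otherwise $V(K)\setminus X$
consists of two vertices of degree $3$ with at most one edge between them,
and again $d_K(X)\ge4$.

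\medskip
\noindent\textbf{Case 3: $t(G)\ge4$.}
Take $a$ and $b$ as in Lemma~\ref{lem:pair}, and let $G'=G+ab$. We claim
that $G'$ is admissible. Condition (A1) persists because the vertices of
$T(G')=T\setminus\{a,b\}$ keep their neighborhoods, and (A2) persists
because no cut becomes smaller. For (A3), let $X$ be tight in $G'$. By (A2)
for $G$, the set $X$ is tight in $G$ and $ab\notin\delta_{G'}(X)$. So $X$
contains both or neither of $a$ and $b$. Now $X\cap T$ is nonempty by (A3)
for $G$, and it differs from $\{a,b\}$ by the choice of $a$ and $b$. Hence
$X$ meets $T(G')$, which proves the claim.

Since $t(G')=t(G)-2\ge2$, induction gives a graph $K$ and a matching $M'$
for $G'$. The vertices $a$ and $b$ already have degree $3$ in $G'$, so no
edge of $M'$ meets them. Thus $M=M'\cup\{ab\}$ is a matching, and $K$ and
$M$ have the required properties for $G$.
\end{proof}

\section*{Declaration of Use of AI Tools}

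This note was written by Claude, an AI model. No step of the proof depends
on a computer calculation.

\end{document}
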